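\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{propn}[equation]{Proposition}

\newcommand\la{\lambda}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\si{\sigma}
\newcommand\ka{\kappa}
\newcommand\ls{\leqslant}
\newcommand\gs{\geqslant}
\newcommand\sym{\mathfrak S}
\newcommand\hsym{\hat{\mathfrak S}}
\newcommand\s{\mathbf S}
\newcommand\F{\mathbb F}
\newcommand\calh{\mathcal H}
\newcommand\re{\mathrm e}
\newcommand\rf{\mathrm f}
\newcommand\St{\mathrm{St}}
\newcommand\SL{\mathrm{SL}}
\newcommand\GL{\mathrm{GL}}
\newcommand\ch[1]{\langle#1\rangle}
\newcommand\case[1]{\subsubsection*{\bf Case #1}}

\begin{document}

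\title[Homogeneous spin representations in characteristic $3$]{A short proof of the Fayers--Morotti theorem on spin representations which remain homogeneous in characteristic $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fayers and Morotti determined, outside one explicit family, the irreducible spin supermodules of the symmetric groups whose reductions modulo $3$ are homogeneous. We give a short proof of their theorem. Our tools are a comparison lemma deduced from the branching rules, one tableau count, and a character calculation for $\SL_3$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An ordinary irreducible representation of a finite group usually breaks up on reduction modulo a prime, and one would like to list those which do not. For the symmetric groups the list was completed in \cite{JM,F1}, and for their double covers in characteristic $2$ it was found in \cite{F2}. Fayers and Morotti \cite{FM} treated the double covers in characteristic $3$. The purpose of this paper is to give a simpler proof of their main theorem.

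Let $\hsym_n$ be a proper double cover of the symmetric group $\sym_n$. Its irreducible complex spin supermodules $\s^\la$ are indexed by the strict partitions $\la$ of $n$. We call $\la$ \emph{homogeneous} if the composition factors of a $3$-modular reduction of $\s^\la$, taken as a supermodule, are all isomorphic. We add partitions row by row, and write $\la\sqcup\mu$ for the partition having the parts of both $\la$ and $\mu$.

\begin{theor}[{\cite[Theorem 1.1]{FM}}]\label{main}
Let $\calh$ be the set consisting of the following strict partitions:
\begin{enumerate}
\item $\nu+3\al$, for a $3$-bar core $\nu$ and a partition $\al$ with no more parts than $\nu$;
\item $(3a)$, for $a\gs2$;
\item $\nu\sqcup(3)$, for a $3$-bar core $\nu$;
\item $(2,1)$, $(3,2,1)$, $(4,3,2)$, $(4,3,2,1)$, $(5,3,2,1)$, $(5,4,3,1)$, $(5,4,3,2)$, $(5,4,3,2,1)$, $(7,4,3,2,1)$ and $(8,5,3,2,1)$.
\end{enumerate}
Every homogeneous partition lies in $\calh$, and the partitions in \textup{(2)--(4)} are homogeneous.
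\end{theor}

The proof in \cite{FM} is the only one we know of. It uses the regularisation theorem \cite{BK2}, an analysis of normal nodes along ladders, and eleven families of degree inequalities. It also needs a structure theorem of Kleshchev and Livesey for spin RoCK blocks \cite{KL}, and bounds on the Cartan invariants of a wreath superproduct.

We use none of these. The branching rules show directly that the Brauer character of a homogeneous partition is bounded above by explicit multiples of certain other Brauer characters (Section~\ref{compsec}). A single tableau count, applied to these bounds, takes the place of the degree inequalities (Section~\ref{countsec}). The one family for which \cite{FM} needs \cite{KL} is handled using the Steinberg module of $\SL_3$ (Section~\ref{tiltsec}). Finally, inducting on bar-weight before size shortens the case analysis (Section~\ref{proofsec}). We quote nine rows of known decomposition matrices, all of which are also used in \cite{FM}.

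We assume no result from \cite{FM}, but several ideas come from there: induction by removing all nodes of one residue, comparison of two partitions sharing a composition factor, and repeatedly adding nodes until a ladder condition fails. Other sources are credited where they are used.

\section{Background}

In this section we fix notation and state the results on spin representations that we shall quote. All congruences are modulo $3$.

\subsection{Partitions and residues}

We identify a partition $\la$ with its set of \emph{nodes} $\{(r,c)\mid1\ls c\ls\la_r\}$, and write $\ell(\la)$ for its number of (non-zero) parts. Unions and intersections of strict partitions are strict. If $\la\subseteq\mu$ are strict, we can pass from $\la$ to $\mu$ through strict partitions, one node at a time. A node is \emph{addable} or \emph{removable} if adding or removing that node alone gives a strict partition.

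The \emph{residue} of $(r,c)$ is $1$ if $c\equiv2$, and $0$ otherwise; a node of residue $i$ is an \emph{$i$-node}. The \emph{$i$-class} of a strict partition $\la$ consists of the strict partitions which differ from $\la$ only in $i$-nodes. It has a smallest member $\la^{-i}$ and a largest member $\la^{+i}$. To describe these, call the sets $\{3j-1,3j,3j+1\}$ for $j\gs1$ \emph{triples}.
\begin{itemize}
\item To form $\la^{-0}$, move the parts of $\la$ as low as possible within their triples, and delete the part $1$ if present. To form $\la^{+0}$, move them as high as possible, and adjoin the part $1$ if absent.
\item To form $\la^{-1}$ or $\la^{+1}$, move the parts not divisible by $3$ as low or as high as possible within the pairs $\{3j+1,3j+2\}$, $j\gs0$.
\end{itemize}
We abbreviate $(\la^{+0})^{+1}$ to $\la^{+0+1}$, and so on.

\subsection{Cores and weights}

The $3$-bar cores are the partitions
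\[
\nu^l=(3l-1,\dots,5,2),\qquad\ka^l=(3l+1,\dots,4,1)\qquad(l\gs0),
\]
where $\nu^0=\varnothing$. They satisfy $(\nu^l)^{+0}=\ka^l$ and $(\ka^l)^{+1}=\nu^{l+1}$. The partitions in Theorem~\ref{main}(1) are called \emph{special}; they are the strict partitions whose parts are all congruent to $1$ or all congruent to $2$.

The \emph{level} of a $0$-node $(r,c)$ is $r-1+\lfloor c/3\rfloor$. Thus a $0$-node lies in $\ka^m$ exactly when its level is at most $m$.

Let $d=d(\la)$ be the number of parts of $\la$ congruent to $1$ minus the number congruent to $2$. The $3$-bar core of $\la$ is the core with the same value of $d$, and has size $d(3d-1)/2$. So the \emph{weight} of $\la$ is the non-negative integer $w(\la)$ given by
\[
3w(\la)=|\la|-\tfrac12d(3d-1).
\]

\begin{lemma}\label{weight}
We have $w(\la^{-i})=w(\la^{+i})\ls w(\la)$. The inequality is strict if $\la$ has both an addable and a removable $i$-node.
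\end{lemma}

\begin{proof}
Adding a $0$-node increases $d$ by $1$, and adding a $1$-node decreases it by $2$. So on an $i$-class, $w$ is a strictly concave function of the size. Across a $0$-class $d$ runs from $-m$ to $m+1$ for some $m$, and across a $1$-class from $m$ to $-m$. In both cases the formula gives the same weight at the two ends.
\end{proof}

\subsection{Spin supermodules and branching rules}

Let $\F$ be an algebraically closed field of characteristic $3$. Let $G_n$ be the Grothendieck group, with real coefficients, of spin $\F\hsym_n$-supermodules, where a supermodule is identified with its parity shift. We write $x\ls y$ if $y-x$ is a non-negative combination of irreducibles, and call $x$ \emph{homogeneous} if it is a positive multiple of one irreducible. Set
\[
\ch\la=2^{-\lceil(n-\ell(\la))/2\rceil}[\s^\la]\in G_n,
\]
where $[\s^\la]$ is the class of a reduction of $\s^\la$. By \cite{H}, $\ch\la$ and $\ch\mu$ can have a common constituent only if $\la$ and $\mu$ have the same $3$-bar core.

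Restriction $G_n\to G_{n-1}$ is the sum of two maps $\re_0,\re_1$, and induction $G_n\to G_{n+1}$ is the sum of two maps $\rf_0,\rf_1$. These come from exact functors, so they preserve $\ls$. We need the ordinary branching rule, and part of the modular branching rule of Brundan and Kleshchev \cite{BK1}; see \cite[\S22.3]{K}.

\begin{theor}\label{branch}\leavevmode
\begin{enumerate}
\item $\re_i\ch\la=\sum_\mu\ch\mu$, summed over the strict partitions obtained by removing an $i$-node from $\la$. Similarly $\rf_i\ch\la$ is a combination, with positive coefficients, of the $\ch\mu$ obtained by adding an $i$-node.
\item Suppose $D$ is irreducible, and $r$ is maximal such that $\re_i^r[D]\neq0$. Then $\re_i^r[D]$ is a multiple of an irreducible $[D']$, and $D$ is determined by $i$, $r$ and $D'$. The last non-zero $\rf_i^r[D]$ is also homogeneous.
\end{enumerate}
\end{theor}

The following facts are read from the decomposition matrices in \cite{JLPW} (for $n\ls10$) and \cite{Ma} (for $14\ls n\ls17$).

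\begin{propn}\label{tables}
The partition $(5,4,3,2)$ is homogeneous. The partitions $(5,4)$, $(6,3)$, $(6,4)$, $(8,7)$, $(9,6)$, $(9,7)$, $(10,7)$ and $(6,4,3,1)$ are not.
\end{propn}

\section{Restriction and comparison of homogeneous modules}\label{compsec}

In this section we prove the second assertion of Theorem~\ref{main}, and then obtain necessary conditions for homogeneity.

\subsection{Constructing homogeneous partitions}

The last non-zero $\re_i^r\ch\la$ is a positive multiple of $\ch{\la^{-i}}$, and similarly for $\rf_i$ and $\la^{+i}$. So Theorem~\ref{branch} gives the next lemma at once, as in \cite[\S4]{FM}.

\begin{lemma}\label{moves}
If $\la$ is homogeneous, then so are $\la^{\pm i}$. If $\ch\la$ and $\ch\mu$ are proportional, then so are $\ch{\la^{+i}}$ and $\ch{\mu^{+i}}$.
\end{lemma}

The proportionality in the next result is known \cite{Mu}; Fayers and McDowell \cite{FMc} have since found all proportional pairs.

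\begin{propn}\label{ifpart}
The partitions in Theorem~\textup{\ref{main}(2)--(4)} are homogeneous. Moreover $\ch{\nu^l\sqcup(3)}$ is proportional to $\ch{\nu^l+(3)}$ for $l\gs1$.
\end{propn}

\begin{proof}
Suppose $x\gs0$, $\re_{1-i}x=0$ and $\re_ix$ is homogeneous. For every constituent $D$ of $x$, the restriction $\re_i[D]$ is then a non-zero multiple of the same irreducible. So $x$ is homogeneous, by Theorem~\ref{branch}(2).

This observation shows inductively that $(n)$ is homogeneous. It then applies in turn to $\ch3+\ch{2,1}$ and to $\ch4+\ch{3,1}$. Applying $+1$ and $+0$ alternately to $(4)$ and $(3,1)$ gives the remaining partitions $\nu\sqcup(3)$ and the proportionality.

The same observation deals with $(3,2,1)$, $(4,3,2)$, $(4,3,2,1)$ and $(5,4,3,2,1)$, which restrict to $(3,2)$, $(4,3,1)$, $(4,3,2)$ and $(5,4,3,2)$; the last of these is homogeneous by Proposition~\ref{tables}. The four partitions left are $(4,3,2,1)^{+1}$, $(5,4,3,2)^{-1}$, $(5,4,3,2)^{+0}$ and $(5,4,3,2)^{+0+1}$.
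\end{proof}

\subsection{The comparison lemma}

\begin{lemma}\label{compare}
Suppose $x,y\in G_n$, with $x$ homogeneous and $y\gs0$. If $0\neq\re_i^rx\ls\re_i^ry$ and $\re_i^{r+1}y=0$, then $x\ls y$.

In particular, if $\la$ is homogeneous, $|\mu|=|\la|$, and $\ch{\mu^{-i}}$ is proportional to $\ch{\la^{-i}}$, then $\ch\la\ls c\ch\mu$ for some $c>0$.
\end{lemma}

\begin{proof}
Every constituent of $x$ or $y$ is killed by $\re_i^{r+1}$. By Theorem~\ref{branch}(2), $\re_i^r$ sends those which it does not kill to multiples of distinct irreducibles. Now compare the coefficients of the irreducible occurring in $\re_i^rx$.
\end{proof}

The next lemma is a form of the usual ladder argument, as in \cite{BMO}.

\begin{lemma}\label{cores}
If $\ch\la\ls c\ch\mu$ for some $c>0$, then $|\la\cap\ka|\ls|\mu\cap\ka|$ for every $3$-bar core $\ka$.
\end{lemma}

\begin{proof}
List the cores as $\ga^0\subset\ga^1\subset\cdots$, so that $\ga^{t+1}=(\ga^t)^{+i_t}$ with $i_t$ alternately $0$ and $1$. The chain of strict partitions $\la\cap\ga^t$ shows that a certain monomial in $\re_0,\re_1$ does not kill $\ch\la$. So it does not kill $\ch\mu$. Hence there is a chain of strict partitions $\mu^t$ from $\varnothing$ to $\mu$, with $|\mu^t|=|\la\cap\ga^t|$, in which $\mu^{t+1}\setminus\mu^t$ consists of $i_t$-nodes. If $\mu^t\subseteq\ga^t$, then $\mu^{t+1}\cup\ga^t$ lies in the $i_t$-class of $\ga^t$, so $\mu^{t+1}\subseteq\ga^{t+1}$. Thus $\mu^t\subseteq\mu\cap\ga^t$ for all $t$.
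\end{proof}

Combining these two lemmas, with $\ka=\ka^m$, gives the following; compare \cite[\S4]{FM}.

\begin{cor}\label{level}
If $\la$ is homogeneous, then no strict partition can be obtained from $\la$ by replacing a $0$-node with a $0$-node of higher level.
\end{cor}

\begin{lemma}\label{three}
Suppose $\la$ is homogeneous and $\la\neq\la^{-0}=\nu^l\sqcup(3)$, where $l\gs1$. Then either $\la=\nu^l\sqcup(3,1)$, or the last three parts of $\la$ are $4,3,1$.
\end{lemma}

\begin{proof}
Let $t=|\la|-|\la^{-0}|$, so that $1\ls t\ls2l+1$. Form a strict partition $\mu$ by adding $t$ nodes of residue $0$ to $\nu^l+(3)$, putting $\min(t,2)$ of them in row $1$. Then $\mu$ has $1+\min(t,2)$ nodes outside $\ka^l$. By Proposition~\ref{ifpart} and Lemmas~\ref{compare} and~\ref{cores}, $\la$ has at least as many. But the only nodes of $\la^{+0}=\ka^l\sqcup(3)$ outside $\ka^l$ are $(l+1,2)$, $(l+1,3)$ and $(l+2,1)$. If $t\gs2$ then $\la$ contains all three. If $t=1$ then the added node is $(l+2,1)$, since $(l+1,3)$ cannot be added alone.
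\end{proof}

\subsection{Separated partitions}

Given finite sets $A,B$ of positive integers, let $(A\,|\,B)$ be the strict partition with parts $3a-1$ for $a\in A$ and $3b$ for $b\in B$. It has no removable $0$-node exactly when $B\subseteq A$. Writing $[k]=\{1,\dots,k\}$, we call $(A\,|\,B)$ \emph{separated} if $[b]\subseteq A$ for all $b\in B$.

\begin{lemma}\label{climb}
Suppose $\la\subseteq\ka^m$ is homogeneous and does not have three parts of the form $3j,3j+1,3j+2$. Suppose also that either
\begin{enumerate}
\item $\la_1=3m+1$, or
\item $\ell(\la)=m+1$ and $2$ is not a part of $\la$.
\end{enumerate}
Then $\la^{+1}$ is separated.
\end{lemma}

\begin{proof}
All $0$-nodes of $\si=\la^{+1}$ have level at most $m$. On the other hand $\si$ has an addable $0$-node of level $m+1$, namely $(1,3m+3)$ in case (1) and $(m+2,1)$ in case (2). Any removable $0$-node could be moved there, so $\si^{-0}=\si$ by Corollary~\ref{level}.

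If $3j+1$ were a part of $\si$, then $3j$ would be too (as $\si^{-0}=\si$), and so would $3j+2$ (as $\si^{+1}=\si$). All three would then be parts of $\la$. So $\si=(A\,|\,B)$ with $B\subseteq A$.

Now $\si^{+0}$ has no part congruent to $2$, and satisfies the hypotheses of the lemma with $m+1$ in place of $m$. Moreover $\si^{+0+1}=(\{1\}\cup(A+1)\,|\,B)$. Repeating the argument gives $B\subseteq[t]\cup(A+t)$ for all $t\gs0$. So $b-t\in A$ whenever $b\in B$ and $0\ls t<b$.
\end{proof}

\section{A counting argument}\label{countsec}

In this section we compute with the order-preserving map $E=\re_0^2\re_1$. The first lemma is a simple instance of the branching calculations for RoCK blocks in \cite{FKM}. Let $f^\al$ be the number of standard tableaux of shape $\al$, and $g^\be$ the number of standard shifted tableaux of shape $\be$.

\begin{lemma}\label{count}
Suppose $\si=(A\,|\,B)$ is separated. Write $\si=(\nu^l+3\al)\sqcup3\be$ with $l=|A|$, and let $w=|\al|+|\be|$. Then
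\[
E^w\ch\si=\binom w{|\be|}2^{|\be|}f^\al g^\be\ch{\nu^l}.
\]
\end{lemma}

\begin{proof}
The map $\re_1$ lowers some part $3a-1$ to $3a-2$. After this, $0$-nodes can be removed only from this part and from a part $3a$. If $a\gs2$ and $a-1\notin A$, then $a,a-1\notin B$, and the only way to continue is to lower $3a-2$ twice. This removes a node from $\al$.

Otherwise $3a-2$ can be lowered at most once, so we must lower each of $3a-2$ and $3a$ once. This is possible exactly when $a\in B$ and $a-1\notin B$. It can be done in either order, and removes a node from $\be$.

So $E$ removes a node from $\al$ with coefficient $1$, or from the strict partition $\be$ with coefficient $2$, in all possible ways. The resulting partitions are again separated, and the formula follows.
\end{proof}

In particular, applying $E$ determines the constant in Proposition~\ref{ifpart}:
\begin{equation}\label{two}
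\ch{\nu^l\sqcup(3)}=2\ch{\nu^l+(3)}.
\end{equation}

\begin{lemma}\label{corecase}
Suppose $\la$ is homogeneous, $\la^{-0}=\nu^l$ with $l\gs2$, and $\la_1<3l+1$. If the last part of $\la$ is not $2$, then $\ell(\la)=l=2$.
\end{lemma}

\begin{proof}
Write $\la=\nu^l+(a_1,\dots,a_{l+1})$, let $t=\sum a_r$, and put $x=(\prod a_r!)\ch\la$. Let $u_r=\ch\pi$, where $\pi$ is $\nu^l$ with one node added in row $r$. The $0$-nodes in different rows can be removed independently, so
\[
\re_0^tx=t!\,\ch{\nu^l},\qquad\re_0^{t-1}x=(t-1)!\sum_ra_ru_r.
\]
Let $s=\ell(\la)\in\{l,l+1\}$. Since $a_s>0$ and $a_1<2$, we can move a node from row $s$ to row $1$; define $y$ from the resulting partition as $x$ was defined from $\la$. Lemma~\ref{compare} gives $x\ls y$, and applying $\re_0^{t-1}$ gives $u_s\ls u_1$.

For $a\in[l]$ let $v_a=\ch\pi$, where $\pi$ is $\nu^l$ with the part $3a-1$ replaced by $3a-3$. The branching rule gives
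\[
Eu_1=2(v_1+\dots+v_{l-1}),\qquad Eu_l=v_2+2(v_3+\dots+v_l),\qquad Eu_{l+1}=2(v_2+\dots+v_l).
\]
Lemma~\ref{count}, with $\al=(1^{l-a})$ and $\be=(a-1)$, gives $E^{l-1}v_a=\binom{l-1}{a-1}2^{a-1}\ch{\nu^{l-1}}$. Hence
\[
E^l(u_l-u_1)=(2^l-2l)\ch{\nu^{l-1}},\qquad E^l(u_{l+1}-u_1)=(2^l-2)\ch{\nu^{l-1}}.
\]
So $u_s\ls u_1$ forces $s=l=2$.
\end{proof}

\section{Special partitions and the Steinberg module}\label{tiltsec}

In this section we show that $\nu^l+(3,\dots,3)$ is not homogeneous for $l\gs3$. An equivalent statement is obtained in \cite[\S6]{FM} from \cite{KL}. We instead tensor with the basic spin module and pass to tilting modules. The use of Donkin's tensor product formula to study symmetric groups goes back to Erdmann \cite{E}.

Let $V$ be the natural module for $\SL_3(\F)$. We regard a symmetric polynomial in $x_1,x_2,x_3$ as a combination of characters of $\SL_3(\F)$ by setting $x_1x_2x_3=1$. Let $P_\la$ denote Schur's $P$-function.

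\begin{lemma}\label{tilting}
Suppose $\phi:G_n\to\mathbb R$ is linear and non-negative on irreducibles, and $l\gs3$. Then each homogeneous component of the polynomial
\[
F=\sum_\la\phi(\ch\la)\,P_\la(x_1,x_2,x_3,\underbrace{1,\dots,1}_{l-3})
\]
is a non-negative combination of characters of tilting modules for $\SL_3(\F)$.
\end{lemma}

\begin{proof}
Let $\zeta^\la$ be the ordinary character of $\s^\la$, scaled in the same way as $\ch\la$. The $\zeta^\la$ form an orthogonal basis for the span of the spin characters fixed by tensoring with the sign character, and $(\zeta^\la,\zeta^\la)=2^{\ell(\la)-n}$. So by Brauer reciprocity $\sum_\la2^{n-\ell(\la)}\phi(\ch\la)\zeta^\la$ is a non-negative combination of projective characters. The same is then true of its product with $\zeta^{(n)}$.

By Schur's character formula, $\zeta^\la\zeta^{(n)}$ is a class function on $\sym_n$ with Frobenius characteristic $2^{\ell(\la)-n}P_\la$; see \cite[\S9]{S}. Thus $\sum_\la\phi(\ch\la)P_\la$ is a non-negative combination of the characteristics of projective modules $\F\sym_ne$, with $e$ an idempotent. In $l$ variables, such a characteristic is the character of the $\GL_l$-module $(\F^l)^{\otimes n}e$. As a $\GL_3$-module this is a summand of a direct sum of tensor powers of $V$, so each of its homogeneous components is tilting \cite[II.E]{J}.
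\end{proof}

The Steinberg module is an indecomposable tilting module with character $\St=\prod_{i<j\ls3}(x_i^2+x_ix_j+x_j^2)$. Let $\tau(h)$ be the coefficient of $\St$ when $h$ is expanded in the characters of the indecomposable tilting modules $T(\xi)$. Put
\[
q=x_1^3+x_2^3+x_3^3,\qquad\Pi=(x_1+x_2)(x_1+x_3)(x_2+x_3).
\]

\begin{lemma}\label{tau}
We have $\tau(\St\cdot\Pi)=2$, and $\tau(\St\cdot qh)=0$ for every symmetric polynomial $h$.
\end{lemma}

\begin{proof}
Let $X$ be the weight lattice and $\delta$ the half-sum of the positive roots. Write $h_0(x_1^3,x_2^3,x_3^3)$ for the sum of the terms of $h$ whose weights lie in $3X$. Since $\St=\prod_{i<j}(x_i^3-x_j^3)/(x_i-x_j)$, the Weyl characters of highest weight in $2\delta+3X$ contribute exactly $\St\cdot h_0(x_1^3,x_2^3,x_3^3)$ to $\St\cdot h$. By the linkage principle, either all or none of the Weyl factors of an indecomposable tilting module are of this kind. Moreover $T(2\delta+3\xi)$ is the tensor product of the Steinberg module with the Frobenius twist of $T(\xi)$ \cite{D}, \cite[II.E.9]{J}. Hence $\tau(\St\cdot h)$ is the coefficient of the trivial module $T(0)$ in $h_0$.

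The first claim follows because $\Pi_0=2$. For the second, $(qh)_0=(x_1+x_2+x_3)h_0$, so it suffices to show that $V\otimes T(\xi)$ has no trivial summand. A composite $\F\to V\otimes T(\xi)\to\F$ is the trace of the corresponding composite $V^*\to T(\xi)\to V^*$. The latter is a scalar map on a space of dimension $3$, so its trace is zero.
\end{proof}

\begin{propn}\label{column}
For $l\gs3$, the partition $\rho=\nu^l+(3^l)=(3l+2,\dots,8,5)$ is not homogeneous.
\end{propn}

\begin{proof}
Suppose it is. The core $\nu=\nu^l$ is also homogeneous, by Lemma~\ref{moves}. For homogeneous $\pi$, let $[x:\pi]$ be the coefficient in $x$ of the constituent of $\ch\pi$, scaled so that $[\ch\pi:\pi]=1$. Define
\[
\phi(x)=[E^lx:\nu]-[x:\rho].
\]
By Lemma~\ref{count}, $\phi(\ch\rho)=0$. So $\phi$ is non-negative on every irreducible.

If $\phi(\ch\la)\neq0$, then $d(\la)=-l$. If also $\ell(\la)\ls l$, this means that $\la=\nu+3\al$ with $|\al|=l$. For $\al\neq(1^l)$ we have $\la\not\subseteq\nu^{l+1}$, whereas $\rho\subseteq\nu^{l+1}$. So $[\ch\la:\rho]=0$ by Lemma~\ref{cores}, and $\phi(\ch\la)=f^\al$ by Lemma~\ref{count}.

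In $l$ variables, $P_\la$ is zero if $\ell(\la)>l$, and equals $\det(x_i^{\la_j})\prod_{i<j}(x_i+x_j)/(x_i-x_j)$ if $\ell(\la)=l$ \cite[III.2, III.8]{Mac}. So, writing $s_\al$ for the Schur polynomial,
\[
P_{\nu+3\al}=P_\nu\cdot s_\al(x_1^3,\dots,x_l^3),\qquad P_\nu=\prod_ix_i^2\prod_{i<j}(x_i+x_j)(x_i^2+x_ix_j+x_j^2).
\]
Put $z=x_1x_2x_3$. Since $\sum_\al f^\al s_\al=s_{(1)}^l$, the polynomial in Lemma~\ref{tilting} is
\[
F=\St\cdot R\cdot\bigl((q+l-3)^l-z^3\bigr),
\]
where $R$ is symmetric and its component of highest degree is $Cz^{3l-7}\Pi$ with $C>0$. Consider the component of $F$ of degree $\deg(\St\cdot R)+9$. Up to a multiple of $\St\cdot q$, it equals $-Cz^{3l-4}\,\St\cdot\Pi$. By Lemma~\ref{tau}, $\tau$ takes the value $-2C$ on this component, contradicting Lemma~\ref{tilting}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsec}

By Proposition~\ref{ifpart}, it remains to show that every homogeneous partition lies in $\calh$. Suppose not, and choose a homogeneous $\la\notin\calh$ with $w(\la)$ minimal, and subject to this with $|\la|$ minimal. Call a partition \emph{reachable} if it is obtained from $\la$ by a possibly empty sequence of the operations $\pm0,\pm1$. By Lemmas~\ref{weight} and~\ref{moves}, reachable partitions are homogeneous, and the following hold.
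\begin{itemize}
\item[(M1)] If $\la^{-i}\neq\la$, then $\la^{-i}\in\calh$.
\item[(M2)] If $\si$ is reachable and has both an addable and a removable $0$-node, then $\si^{-0}\in\calh$.
\end{itemize}
The members of $\calh$ with no removable $0$-node are
\begin{equation}\label{list}
\nu^l+3\al\ \ (\ell(\al)\ls l),\qquad\nu^l\sqcup(3)\ \ (l\gs1),\qquad(4,3,2),\qquad(5,4,3,2).
\end{equation}
We begin with two lemmas on reachable partitions.

\begin{lemma}\label{sep}
If $\si$ is reachable and separated but not special, then $\si=\nu^l\sqcup(3)$ for some $l$.
\end{lemma}

\begin{proof}
Write $\si=(A\,|\,B)=(\nu^l+3\al)\sqcup3\be$, and let $k=\max B$ and $w=|\al|+|\be|$. Put $A'=(A-1)\setminus\{0\}$. If $k+1\in A$, then $\si^{-1-0}=(A'\,|\,B)$ is separated, with the same $\al$ and $\be$. So we may assume $k+1\notin A$.

Now the part $3k$ of $\si^{-1}$ can be both raised and lowered. By (M2),
\[
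\si^{-1-0}=(A'\cup\{k\}\,|\,B\setminus\{k\})
\]
appears in \eqref{list}. So either $B=\{k\}$, or else $B=\{k,1\}$ with $2\ls k\ls l$ and $\si^{-1-0}=\nu^l\sqcup(3)$. Let $\rho$ be $\si^{-1-0}$ in the first case, and $\nu^l+(3)$ in the second. Then $\ch{\si^{-1-0}}=2^{|B|-1}\ch\rho$ by \eqref{two}. Let $\mu=\rho+(3^l)$, and write $\mu=\nu^l+3\ga$.

The $2l$ nodes of $\mu^{-1}\setminus\rho$ form $l$ pairs, each of which has to be removed in a fixed order. The nodes of $\si^{-1}\setminus\si^{-1-0}$ form $l-1$ such pairs, together with single nodes in the parts $1$ and $3k$. Hence
\[
\re_0^{2l}\ch{\si^{-1}}=2^{|B|-l}(2l)!\,\ch\rho=2^{|B|}\re_0^{2l}\ch{\mu^{-1}}.
\]
Also $\re_1^l\ch\si=l!\,\ch{\si^{-1}}$ and $\re_1^l\ch\mu=l!\,\ch{\mu^{-1}}$. Two applications of Lemma~\ref{compare} give $\ch\si\ls2^{|B|}\ch\mu$. By Lemma~\ref{count},
\begin{equation}\label{ineq}
\binom w{|\be|}2^{|\be|}f^\al g^\be\ls2^{|B|}f^\ga.
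\end{equation}

In the first case $\be=(k)$ and $\ga=\al\sqcup(1^k)$. Choosing the entries in the last $k$ rows of a tableau shows that $f^\ga\ls\binom wkf^\al$. This inequality is strict if $\al\neq\varnothing$, since the entry $1$ then cannot be chosen. So \eqref{ineq} forces $k=1$ and $\al=\varnothing$, as required.

In the second case $\al=(1^{l-k})$, $\be=(k,1)$ and $\ga=(2,1^{l-1})$, so \eqref{ineq} reads
\[
\binom{l+1}{k+1}2^{k-1}(k-1)\ls l.
\]
This forces first $k=l$ and then $l=2$. But now $\si^{-1}=(6,4,3,1)$, contrary to Proposition~\ref{tables}.
\end{proof}

\begin{lemma}\label{tail}
Suppose $\si$ is reachable, and has $3,2,1$ but not $4$ among its parts. Then $\si$ is $(3,2,1)$, $(5,3,2,1)$ or $(8,5,3,2,1)$.
\end{lemma}

\begin{proof}
The part $3$ can be raised and the part $1$ removed, so $\si^{-0}=\nu^l\sqcup(3)$ for some $l$, by (M2) and \eqref{list}. By Lemma~\ref{three}, $\si=\nu^l\sqcup(3,1)$. If $l\gs4$, then $\si^{-1-0-1}$ ends in $7,5,4,3,1$, and so has both an addable and a removable $0$-node. Applying $-0$ gives a partition ending in $6,5,3,2$, contrary to (M2).
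\end{proof}

By (M1), either $\la^{-0}=\la$ or $\la^{-0}$ appears in \eqref{list}. This gives four cases; in the first three we assume $\la^{-0}\neq\la$.

\case1
Suppose $\la^{-0}=\nu^l+3\al$ with $\ell(\al)\ls l$. Then $l\gs1$, and each triple contains at most one part of $\la$. Write $\la=\la^{-0}+(a_1,\dots,a_{l+1})$. The $0$-nodes which can be added to row $r$ of $\la^{-0}$ have level $l+\al_r$.

We claim that neither $\la^{-1}$ nor $\la^{+1}$ is special. Otherwise $\la$ has no part divisible by $3$, and $\re_1^j\ch\la\neq0$, where $j$ is the number of parts congruent to $2$. Since $\la$ is not special, we can lower by one a part congruent to $1$ and raise by one a part congruent to $2$. The resulting partition $\mu$ lies in the $0$-class of $\la$, and $\re_1^j\ch\mu=0$. This contradicts Lemma~\ref{compare}.

\case{1.1}
Suppose $a_1=2$. Then Lemma~\ref{climb}(1) applies with $m=l+\al_1$. Since $\la^{+1}$ has first part $3m+2$, the claim and Lemma~\ref{sep} give $\la^{+1}=\nu^{m+1}\sqcup(3)$. This has more than $l+1$ parts, a contradiction.

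\case{1.2}
Suppose $a_1<2$, and let $s=\ell(\la)$. If $\la_s\equiv2$, then $\la^{-1}$ is a non-special member of $\calh$ with an addable $1$-node, so it has a part $3$. Then $\la$ has parts $3$ and $2$ in the same triple, which is impossible. So $a_s>0$. Also $s>1$, since every one-part partition lies in $\calh$. We can therefore move a $0$-node from row $s$ to row $1$, and Corollary~\ref{level} gives $\al_1=\al_s$. Thus $\al=(a^l)$ for some $a\gs0$.

Suppose $a=0$. Then $l\gs2$, since $(2,1)$ and $(3,1)$ lie in $\calh$. So $s=l=2$ by Lemma~\ref{corecase}.

Suppose $a\gs1$, so that $s=l$. Applying $-1$ and then $-0$ to $\nu^l+3(a^l)$ reduces $a$ by one. So $\nu^l+(3^l)$ is reachable, and $l=2$ by Proposition~\ref{column}. Moreover $a=1$, since otherwise $(11,8)^{-1}=(10,7)$ would be reachable, contrary to Proposition~\ref{tables}.

This leaves
\[
\la\in\{(5,3),(8,6),(5,4),(6,3),(6,4),(8,7),(9,6),(9,7)\}.
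\]
The first two contradict (M1) with $i=1$, and the others contradict Proposition~\ref{tables}.

\case2
Suppose $\la^{-0}=\nu^l\sqcup(3)$. By Lemma~\ref{tail}, $\la\neq\nu^l\sqcup(3,1)$. So by Lemma~\ref{three}, $\la$ has $l+2$ parts and ends in $4,3,1$.

If $5$ is not a part of $\la$, then Lemma~\ref{climb}(2) applies with $m=l+1$, and Lemma~\ref{sep} gives $\la^{+1}=\nu^{l+1}\sqcup(3)$. Then $\la^{-1}=\ka^l\sqcup(3)=\la^{+0}$, so $\la=\ka^l\sqcup(3)\in\calh$.

If $5$ is a part of $\la$, then $6$ and $7$ are not. So $\la^{+1+0}$ ends in $7,4,3,2,1$, and $\la^{+1+0+1}$ is a partition with $l+3$ parts ending in $5,3,2,1$. Lemma~\ref{tail} gives $l=2$, so $\la=(5,4,3,1)\in\calh$. Either way we have a contradiction.

\case3
Suppose $\la^{-0}$ is $(4,3,2)$ or $(5,4,3,2)$. Since $\la\notin\calh$, it is $(6,4,3,2)$, $(7,4,3,2)$ or $(6,4,3,2,1)$. In the first two cases the last node of row $1$ can be moved to $(5,1)$, contrary to Corollary~\ref{level}. In the third, $\la^{+1}=(6,5,3,2,1)$ contradicts Lemma~\ref{tail}.

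\case4
Finally suppose $\la^{-0}=\la$. Then $\la^{-1}\neq\la$, so $\la^{-1}$ is a member of $\calh$ with an addable $1$-node. Hence the only multiple of $3$ which can be a part of $\la$ is $3$ itself.

Suppose $\la$ has no part congruent to $1$. As $\la$ is not special, $\la^{-1}$ consists of the part $3$ and parts congruent to $1$. So $\la^{-1}=\ka^m\sqcup(3)$ for some $m$, and $\la=\nu^{m+1}\sqcup(3)\in\calh$, a contradiction.

So $\la$ has a part congruent to $1$. Since $\la^{-0}=\la$, any such part belongs to a triple consisting entirely of parts of $\la$. Therefore $\la=(\la_1,\dots,\la_t,4,3,2)$ with $\la_1,\dots,\la_t$ all congruent to $2$, and
\[
\la^{+0+1}=(\la_1+3,\dots,\la_t+3,5,3,2,1).
\]
By Lemma~\ref{tail}, $\la$ is $(4,3,2)$ or $(5,4,3,2)$, and both lie in $\calh$. This last contradiction proves Theorem~\ref{main}.\qed

\begin{thebibliography}{JLPW}

\bibitem[BMO]{BMO} C.~Bessenrodt, A.~Morris and J.~Olsson, Decomposition matrices for spin characters of symmetric groups at characteristic $3$, \emph{J.~Algebra} \textbf{164} (1994), 146--172.

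\bibitem[BK1]{BK1} J.~Brundan and A.~Kleshchev, Hecke--Clifford superalgebras, crystals of type $A_{2\ell}^{(2)}$ and modular branching rules for $\widehat S_n$, \emph{Represent. Theory} \textbf5 (2001), 317--403.

\bibitem[BK2]{BK2} J.~Brundan and A.~Kleshchev, James' regularization theorem for double covers of symmetric groups, \emph{J.~Algebra} \textbf{306} (2006), 128--137.

\bibitem[D]{D} S.~Donkin, On tilting modules for algebraic groups, \emph{Math. Z.} \textbf{212} (1993), 39--60.

\bibitem[E]{E} K.~Erdmann, Decomposition numbers for symmetric groups and composition factors of Weyl modules, \emph{J.~Algebra} \textbf{180} (1996), 316--320.

\bibitem[F1]{F1} M.~Fayers, Irreducible Specht modules for Hecke algebras of type A, \emph{Adv. Math.} \textbf{193} (2005), 438--452.

\bibitem[F2]{F2} M.~Fayers, Irreducible projective representations of the symmetric group which remain irreducible in characteristic $2$, \emph{Proc. London Math. Soc.} \textbf{116} (2018), 878--928.

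\bibitem[FKM]{FKM} M.~Fayers, A.~Kleshchev and L.~Morotti, Decomposition numbers for abelian defect RoCK blocks of double covers of symmetric groups, \emph{J.~London Math. Soc.} \textbf{109} (2024); arXiv:2303.03304.

\bibitem[FMc]{FMc} M.~Fayers and E.~McDowell, Spin characters of symmetric and alternating groups which are proportional in characteristic $3$, arXiv:2606.10622.

\bibitem[FM]{FM} M.~Fayers and L.~Morotti, On the irreducible spin representations of symmetric and alternating groups which remain irreducible in characteristic $3$, \emph{Represent. Theory} \textbf{27} (2023), 778--814.

\bibitem[H]{H} J.~F.~Humphreys, Blocks of projective representations of the symmetric groups, \emph{J.~London Math. Soc.} \textbf{33} (1986), 441--452.

\bibitem[JM]{JM} G.~James and A.~Mathas, The irreducible Specht modules in characteristic $2$, \emph{Bull. London Math. Soc.} \textbf{31} (1999), 457--462.

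\bibitem[JLPW]{JLPW} C.~Jansen, K.~Lux, R.~Parker and R.~Wilson, \emph{An Atlas of Brauer Characters}, Oxford University Press, 1995.

\bibitem[J]{J} J.~C.~Jantzen, \emph{Representations of Algebraic Groups}, 2nd ed., American Mathematical Society, 2003.

\bibitem[K]{K} A.~Kleshchev, \emph{Linear and Projective Representations of Symmetric Groups}, Cambridge University Press, 2005.

\bibitem[KL]{KL} A.~Kleshchev and M.~Livesey, RoCK blocks for double covers of symmetric groups and quiver Hecke superalgebras, arXiv:2201.06870.

\bibitem[Ma]{Ma} L.~Maas, \emph{Modular Spin Characters of Symmetric Groups}, Ph.D. thesis, Universit\"at Duisburg--Essen, 2011.

\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Mu]{Mu} J.~M\"uller, Brauer trees for the Schur cover of the symmetric group, \emph{J.~Algebra} \textbf{266} (2003), 427--445.

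\bibitem[S]{S} J.~Stembridge, Shifted tableaux and the projective representations of symmetric groups, \emph{Adv. Math.} \textbf{74} (1989), 87--134.

\end{thebibliography}

\end{document}
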